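# Basin areas exactly determine the drainage of Arctic sea ice melt ponds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meltwater ponds control how much sunlight Arctic sea ice absorbs in summer, and their coverage is largely set by a short period of drainage through holes. Popović, Silber and Abbot modeled this process. They argued that the coverage follows a universal curve that starts at the percolation threshold and leaves it as the $18/37$ power of the hole density. Here, we find the drainage curve of their model exactly, on any topography. It is the Laplace transform of the distribution of basin areas, and it is unaffected by differential melting until the pond floors meet the sea. We then prove that the proposed universal law is not asymptotically correct. For independent heights on the triangular lattice, the curve starts strictly above the threshold and its exponent is $41/91$. The same exponent holds for every topography whose basins obey two-dimensional percolation scaling. On the triangular lattice, we also derive a formula for a floe of side $L$ that is valid for every number of holes, $N$. It reveals an earlier regime, in which the excess coverage decays as $N^{-41/5}$, and a crossover at $N\approx L^{5/48}$. Finally, we use these results to refine the equations for pond coverage over time.

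## I. Introduction

Ponds darken sea ice and speed up its melt, so climate models need a reliable estimate of their coverage. This coverage passes through three stages [1,2]. Meltwater first floods impermeable ice (stage I), then escapes through macroscopic holes (stage II), and finally spreads again as the thinning floe sinks (stage III). Photographs show that the drained ponds resemble critical percolation clusters [3].

Popović, Silber and Abbot [1], hereafter PSA, explained this observation with a model in which holes open at random on a flooded surface. Their central result is a law for the pond coverage, $p$, after $N$ holes have opened on a floe of side $L$:

$$p=p_c\,g(\eta),\qquad \eta=c\,\frac{Nl_0^2}{L^2},\qquad \frac{dg}{d\eta}=-g^2(1-g)^{-19/18},\qquad g(0)=1. \tag{1}$$

Here $p_c$ is the percolation threshold, $l_0$ is the length scale of the topography, and $c$ is fitted. Equation (1) gives $p_c-p\propto\eta^{18/37}$ at small $\eta$, which is the regime in which it was proposed to be universal. Its derivation relies on two assumptions that PSA could test only against simulations. One is that drained ponds keep the geometry of ordinary percolation clusters. The other is that a hole empties a fraction of its pond inversely proportional to the correlation length.

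Here, we show that neither assumption is needed, because the drainage can be solved exactly. The solution corrects both the starting point and the exponent of Eq. (1). It also covers the first few holes, which Eq. (1) does not describe.

Several earlier ideas enter our work. Knecht et al. [4] studied water held on independent random heights and drained only at the edge of the domain. They expressed the wet fraction as an integral over percolation problems and found that it exceeds $p_c$. Their result is the zero-density limit of ours for that topography. The sizes of such ponds were analyzed rigorously in [5]. Computing the chance that a basin escapes random markers from its area is the basis of exact stochastic watersheds in image analysis [6], and random holes play the role of the ghost field of percolation theory [7]. Our exponents rest on near-critical percolation [8–11], and our treatment of finite floes is in the spirit of [12].

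We first recall the model and solve it. Next, we find the two ends of the drainage curve and its critical exponents. We then turn to stages II and III, compare with published simulations, and discuss what remains open. Proofs are collected in the Supporting Information (SI).

## II. The hole model

The floe is a connected grid of $n=L^2$ cells, bounded by walls, with distinct initial heights $h(x)$. It starts fully flooded, to a level $w_0$. A pond is a connected set of wet cells, and $p$ is the fraction of cells that are wet.

At each time step, new holes open and the surface of every pond that contains a hole falls. Cells emerge one at a time, so the pond may split. Each piece keeps falling for as long as it contains a hole and lies above sea level. A piece that reaches the sea while still containing a hole follows sea level afterwards.

We measure heights in the frame of the bare ice. Wet cells melt at an extra rate $m$, and $\mu(t)=\int_0^t m$ is the accumulated extra melt. Sea level, $\sigma(t)$, is set by hydrostatic balance:

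$$\langle w\rangle-\sigma=f,\qquad f\equiv\frac{\rho_w-\rho_i}{\rho_w}H. \tag{2}$$

Here $\langle w\rangle$ is the mean height of the upper surface (water or ice), $H$ is the ice thickness, and $\rho_w$ and $\rho_i$ are the densities of water and ice. As in PSA, no dry cell is flooded again during stage II.

We consider either $N$ holes placed independently and uniformly, or a Poisson process of holes with density $\lambda$. PSA let each cell open independently by time $t$ with probability $F(t)$. This is the Poisson case with $\lambda=-\ln(1-F)$ per cell. An overbar denotes the mean coverage.

## III. The origin of the drainage curve

Define the *basin* $B(x)$ as the set of cells that can be reached from $x$, on the initial topography, without climbing above $h(x)$. Let $A(x)$ be its area. In SI section S1, we prove the following criterion for every topography and every sequence of holes.

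*During stage II, the cell $x$ is dry at time $t$ if and only if, at some time $s\le t$,*

$$B(x)\text{ contains a hole}\qquad\text{and}\qquad h(x)-\mu(s)\ge\sigma(s). \tag{3}$$

We call the drainage *free* while the second condition holds for all cells. Since $\langle w\rangle\le w_0$, Eq. (2) guarantees free drainage for as long as $w_0-\min h+\mu(t)\le f(t)$. A cell is then wet exactly when its basin has no hole. Averaging over hole positions gives, for the two ways of placing holes,

$$\bar p=\frac1n\sum_x\Big(1-\frac{A(x)}n\Big)^N,\qquad\qquad \bar p=\frac1n\sum_x e^{-\lambda A(x)}. \tag{4}$$

These formulas hold for any floe size and contain no fitted constant. They do not involve the melt rate. All the areas $A(x)$ can be found by sorting the cells by height and merging clusters in a single pass [13]. On a smooth surface, we take the same criterion as the definition of the model and replace sums by integrals.

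For a statistically homogeneous topography, the limit of a large floe is

$$p(\lambda)=\big\langle e^{-\lambda A}\big\rangle,\qquad\lambda>0, \tag{5}$$

where $A$ is the basin area of a fixed point in the infinite plane and may be infinite (SI section S2). Equation (5) replaces $p_c\,g(\eta)$. It shows that every drainage curve is decreasing and convex. It also shows that two topographies share a drainage curve if and only if they share the distribution of $A$.

The criterion also explains why very large ponds vanish so quickly. On every topography, the probability that some pond covers more than a fraction $s$ of the floe after free drainage through $N$ holes is at most $(1-s)^N/s$ (SI section S1).

## IV. The two ends of the drainage curve

Let $u_c$ be the level above which the set $\{h\le u\}$ has an unbounded component, so that $p_c=P(h(0)\le u_c)$. Points below $u_c$ have bounded basins. If $h(0)$ is continuously distributed, Eq. (5) therefore starts at

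$$p_*\equiv p(0^+)=P(A<\infty)=p_c+P\big(h(0)>u_c,\ A<\infty\big). \tag{6}$$

The last term counts depressions perched above the critical level. It is positive whenever local minima above $u_c$ have positive density, as they do on the Gaussian "diffusion" surface of PSA. On such surfaces, the percolation threshold is not an upper bound on coverage. Bringing the mean coverage down to $p_c$ requires a number of holes proportional to the area of the floe.

The other end of the curve is governed by local minima. Suppose that a smooth floe has $M$ of them, and write $n_{\min}=M/L^2$. In SI section S2, we prove that

$$\bar p\le\frac{n_{\min}}{\lambda}\quad\text{for all }\lambda,\qquad\qquad \lambda\,\bar p\to n_{\min}\quad\text{as }\lambda\to\infty. \tag{7}$$

The solution of Eq. (1) behaves as $1/\eta$ at large $\eta$. It thus has the correct tail precisely when

$$c=\frac{p_c}{n_{\min}\,l_0^2}. \tag{8}$$

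## V. Critical exponents of drainage through holes

We now ask how the curve leaves $p_*$. Define

$$\Psi(\lambda)\equiv p_*-p(\lambda)=\big\langle 1-e^{-\lambda A};\,A<\infty\big\rangle,$$

where the semicolon restricts the average to the stated event. Write $\epsilon=|u-u_c|$. Conditional on $h(0)=u$, let $\vartheta(u)$ be the probability that $A=\infty$, and let $\chi_k(u)=\langle A^k;A<\infty\rangle$. We say that a topography has *percolation scaling*, with exponents $\beta>0$ and $\Delta>1+\beta$, if two conditions hold.

- **(H1)** The height $h(0)$ has a bounded density that is bounded away from zero near $u_c$. The conditional law of $A$ increases stochastically with $u$.
- **(H2)** As $u\to u_c$, we have $\vartheta=\epsilon^{\beta+o(1)}$ for $u>u_c$, and $\chi_k=\epsilon^{\beta-k\Delta+o(1)}$ on both sides for $k=1,2$. Outside any neighborhood of $u_c$, $\chi_1$ is bounded.

In SI section S4, we prove that *percolation scaling implies $\Psi(\lambda)=\lambda^{(1+\beta)/\Delta+o(1)}$ as $\lambda\to0$.* Two-dimensional percolation has $\beta=5/36$ and $\Delta=91/36$. For these values,

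$$p_*-p=\lambda^{41/91+o(1)},\qquad\qquad -\frac{dp}{d\lambda}=(p_*-p)^{-50/41+o(1)}. \tag{9}$$

Both conditions hold, with these exponents, for independent heights on the triangular lattice (SI section S3). *Equation (9) is therefore unconditional on that lattice.* This topography has a single length scale and belongs to the percolation universality class, so Eq. (1) cannot be a universal law of that class. Replacing $p_c$ by $p_*$ does not repair it, because $41/91\ne18/37$.

A heuristic picture shows where $41/91$ comes from. Sparse holes reach clusters of diameter $\xi$ once $\lambda\,\xi^{91/48}\sim1$. The cells that dry have heights within $\xi^{-3/4}$ of $u_c$, and only a fraction $\xi^{-5/48}$ of those cells touch such a cluster. The drained fraction is thus $\xi^{-41/48}\sim\lambda^{41/91}$.

A finite floe adds a second effect, since the first holes must empty a pond that spans the domain. Consider an $L\times L$ rhombus of the triangular lattice with independent, identically and continuously distributed heights. Let $\theta(u)$ be the percolation probability when a fraction $u$ of the sites is open. In SI section S5, we prove that *for every $\delta>0$ there is a constant $C$ such that, for all $L$ and all $N\ge1$, free drainage gives*

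$$\Big|\,\bar p-\big[p_*+\Phi(N)-\Psi(N/L^2)\big]\Big|\le C\,L^{-41/48+\delta}, \tag{10}$$

*where*

$$\Phi(N)=\int_{1/2}^1\theta(u)\,[1-\theta(u)]^N\,\frac{du}{u}=N^{-41/5+o(1)}\qquad(N\to\infty). \tag{11}$$

The term $\Phi$ counts cells whose basin spans the floe but has been missed by every hole. Setting $N\approx L^a$ and letting $L\to\infty$, we obtain two regimes:

$$\bar p-p_*=\begin{cases}+N^{-41/5+o(1)},&0<a<5/48,\\[2pt] -(N/L^2)^{41/91+o(1)},&5/48<a<2.\end{cases} \tag{12}$$

The mean coverage thus crosses $p_*$ after $L^{5/48+o(1)}$ holes. It reaches $p_c$ only after a number of holes of order $L^2$. This wide separation is what holds the ponds near a critical state.

## VI. Pond coverage during stage II

During free drainage, the time evolution is given exactly by Eq. (4) with $\lambda=\lambda(t)$. Equation (3) also describes what happens once the floors meet the sea. Let $t_x$ be the last time, up to $t$, at which $h(x)-\mu\ge\sigma$. Holes never close, so $x$ is wet exactly when $B(x)$ had no hole at time $t_x$. For a prescribed, non-increasing sea level,

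$$\bar p(t)=\frac1n\sum_x\exp\big[-\lambda(t_x)\,A(x)\big], \tag{13}$$

where a term equals 1 if no such time exists.

Suppose that $\sigma+\mu$ increases with time. Each height $h$ then has its own memorization time, $T(h)$, at which $\sigma+\mu=h$. In this case $t_x=\min\{t,T(h(x))\}$, and the final coverage is $\langle e^{-\lambda(T(h))A}\rangle$. On flat ice these times coincide, and we recover Eqs. 12 and 13 of PSA with the exact curve in place of $p_c\,g$. Unlike those equations, Eq. (13) does not require the ice to be flat.

## VII. Pond coverage during stage III

We adopt the setting that PSA used for stage III. The initial relief is negligible, $m$ is constant, all ponds lie at sea level, and coverage only grows.

Let $p_{\rm II}(s)$ be the stage II coverage, continued as a constant after that stage ends. A cell that dried at time $\tau$ has height $-m\tau$, and the fraction of cells with $\tau>s$ is $p_{\rm II}(s)$. Write the sea level as $\sigma=-mT$. The wet cells are those with $\tau>T$, and each dry cell stands $m(T-\tau)$ above the sea. Equation (2) then gives

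$$p(t)=p_{\rm II}(T),\qquad\qquad m\int_0^T\big[1-p_{\rm II}(s)\big]\,ds=f(t). \tag{14}$$

This balances the floe against its full height distribution, as in [14]. PSA used $mT[1-p_{\rm II}(T)]=f$ instead, which places all the dry ice at a single height. The integrand in Eq. (14) is non-decreasing, so their relation gives a smaller $T$. For the same stage II curve, it overestimates the stage III coverage.

## VIII. Comparison with published simulations

We ran no simulations, but three published findings bear on our results.

First, PSA found that runs with different melt rates follow the same drainage curve until the coverage freezes. Equation (3) shows that this agreement is exact during free drainage.

Second, PSA fitted $c\approx4.1$ on their diffusion surface. That surface is Gaussian, with correlation function $\rho(r)=e^{-r^2/2b^2}$ for some length $b$. It has $p_c=1/2$ and $n_{\min}=1/(2\sqrt3\,\pi b^2)$ [15]. PSA define $l_0$ as the distance at which the autocorrelation of the pond pattern drops by a factor $e$. At half coverage this autocorrelation is $(2/\pi)\arcsin\rho$, so $l_0^2=-2b^2\ln\sin(\pi/2e)\approx1.21\,b^2$. Equation (8) then gives $c\approx4.5$ with no fitting. Only rough agreement is expected, because their value was fitted to the whole curve.

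Third, Knecht et al. [4] measured $p_*-p_c\approx0.010$ for independent heights on the square grid. This offset is small, and $41/91\approx0.451$ is close to $18/37\approx0.486$. It is therefore not surprising that Eq. (1) fits simulations of moderate size.

## IX. Discussion

Table I summarizes the results and their scope.

**Table I.** Main results compared with those of PSA.

| Quantity | PSA | This work | Proved for |
|---|---|---|---|
| Drainage curve | $p_c\,g(\eta)$, with fitted $c$ | $\langle e^{-\lambda A}\rangle$ | any homogeneous topography |
| Starting coverage | $p_c$ | $p_*>p_c$ | surfaces with minima above $u_c$ |
| Critical exponent | $18/37$ | $41/91$ | triangular lattice; elsewhere under (H1) and (H2) |
| First holes | no formula | $\Phi(N)=N^{-41/5+o(1)}$ | triangular lattice |
| Dense holes | $p_c/\eta$ | $n_{\min}/\lambda$ | smooth surfaces |

Three questions remain open. We have not proved (H2) for the correlated surfaces used by PSA, although (H1) holds on the diffusion surface. We have determined exponents but not amplitudes, nor the shape of the crossover at $N\approx L^{5/48}$. Finally, after free drainage ends, Eq. (13) takes the sea level as an input, and we have not solved Eq. (2) for it in closed form.

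Our results also inherit the physical assumptions of the model, including instantaneous drainage and the absence of eroded channels. The hole density $\lambda(t)$ must still come from ice microphysics.

## X. Conclusions

Free drainage depends on the topography only through the areas of its basins. A single elevation map therefore determines the whole drainage curve, with no fitted constants. Percolation controls the beginning of that curve, but through a plateau above the threshold and through the exponents $41/5$ and $41/91$. The same basin description extends to melting, uneven ice, and so offers an inexpensive route from measured topography to pond coverage.

# Supporting Information

## S1. Proof of the drainage criterion

If $y\in B(x)$, then $B(y)\subset B(x)$. It follows that any two basins are nested or disjoint.

We prove Eq. (3) by induction over time steps, together with the property

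$$x\text{ wet}\quad\Longrightarrow\quad\text{all of }B(x)\text{ is wet}. \tag{S1}$$

Property (S1) holds initially. Since no cell is flooded again, every wet cell has been wet from the start. Its current height is therefore $h-\mu$, and wet cells keep their initial order.

Consider one drainage step and a wet cell $x$. By (S1), $B(x)$ lies in the pond of $x$. At any water level above the floor of $x$, the piece of pond that contains $x$ contains $B(x)$. At levels just above that floor, the piece equals $B(x)$. There are two cases.

- If $B(x)$ contains a hole, this piece keeps falling until it exposes $x$ or meets the sea. So $x$ dries exactly when $h(x)-\mu\ge\sigma$.
- If $B(x)$ contains no hole, the piece stops falling no later than when it becomes $B(x)$. So $x$ stays wet.

Hence $x$ dries in this step exactly when both conditions in Eq. (3) hold.

It remains to check that (S1) is preserved. Suppose that some $y\in B(x)$ dries in this step. Then $B(y)\subset B(x)$ contains a hole, and $h(x)-\mu\ge h(y)-\mu\ge\sigma$. So $x$ dries as well, which completes the induction.

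During free drainage, (S1) shows that each pond is the basin of its highest cell. The minimal basins with more than $sn$ cells are disjoint, so there are fewer than $1/s$ of them. A pond with more than $sn$ cells contains one of these basins, and that basin has no hole. A union bound gives the estimate $(1-s)^N/s$.

## S2. Limits of the drainage curve

**Large floes.** Let $A^{(R)}(x)$ be the basin area computed inside the square of half-side $R$ centered at $x$. It increases to the whole-plane area $A(x)$ as $R\to\infty$. For all but a fraction $O(R/L)$ of points, the basin area within the floe lies between $A^{(R)}(x)$ and $A(x)$. Averaging Eq. (4), and letting $L\to\infty$ and then $R\to\infty$, gives Eq. (5). The same bound from above on the area shows that $\liminf\bar p\ge p_*$ whenever $N/L^2\to0$.

**Dense holes.** Assume that $h$ is smooth and has finitely many critical points, counting those of its restriction to the walls. Outside a set of zero area, $B(x)$ is compact and contains points lower than $x$. Its lowest point is then a local minimum of $h$ on the floe.

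Call a hole $y$ *lone* if $B(y)$ contains no other hole. By the Mecke formula for Poisson processes [16], the expected number of lone holes is

$$\lambda\int e^{-\lambda A(y)}\,dy=\lambda L^2\bar p.$$

The basins of two lone holes cannot be nested, so they are disjoint. Each contains a local minimum, so there are at most $M$ lone holes.

For the lower bound, let $V_z$ be the set of points whose basin contains the local minimum $z$ and no other. These sets are disjoint and have areas $a_z>0$. If $x\in V_z$, then $B(x)\subset V_z$ up to a set of zero area. The lowest hole in $V_z$, if there is one, is therefore lone. We conclude that

$$\sum_z\big(1-e^{-\lambda a_z}\big)\le\lambda L^2\bar p\le M,$$

which proves Eq. (7).

## S3. Results from percolation theory

Consider site percolation on the triangular lattice, with each site open with probability $u$. Distances are measured in the maximum norm in lattice coordinates. Let $\mathcal C_x$ be the open cluster of $x$, and let $\epsilon=|u-1/2|$. Let $a_u(d)$ be the probability that an open path joins the origin to distance $d$, with $a_u(0)=u$. Let $\xi(u)=\xi(1-u)\ge1$ be Kesten's characteristic length.

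We use the following published results [8–11]. Below, $C$ and $c_0$ denote positive constants, and $\asymp$ means that the ratio is bounded above and below near $u=1/2$.

- **(P1)** $a_{1/2}(d)=d^{-5/48+o(1)}$ and $\xi=\epsilon^{-4/3+o(1)}$. For $u>1/2$, $\theta=\epsilon^{5/36+o(1)}$.
- **(P2)** $a_u(d)\le C\,a_{1/2}(d)$ for $d\le\xi(u)$.
- **(P3)** For $u<1/2$, $a_u(d)\le Ce^{-c_0d/\xi}$. By symmetry, the same bound holds for closed paths when $u>1/2$.
- **(P4)** $E_u[|\mathcal C_0|^k;|\mathcal C_0|<\infty]\asymp\xi^{2k}\,a_{1/2}(\xi)^{k+1}$ for $k=1,2$.

A finite cluster that reaches distance $r$ is surrounded by a closed circuit. This circuit passes through a site $(j,0)$ with $j\ge1$, and extends at least $\max(j,r/2)$ from that site. Summing (P3) over $j$ gives, for $u>1/2$,

$$0\le a_u(r)-\theta(u)\le C(r+\xi)\,e^{-c_0r/2\xi}. \tag{S2}$$

Now take independent heights. Only their order matters in free drainage, so we may take them to be uniform on $[0,1]$. Given $h(0)=u$, the basin of the origin has the law of $\mathcal C_0$ conditioned on the origin being open. This law increases with $u$, which gives (H1). It also gives $\vartheta=\theta/u$ and, by (P1) and (P4),

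$$\chi_k=\epsilon^{5/36-91k/36+o(1)}.$$

Away from $u=1/2$, $\chi_1$ is bounded by (P3), (S2) and, for small $u$, monotonicity. So (H2) holds.

The origin is a local minimum with conditional probability $(1-u)^6$. Equation (6) therefore gives the explicit bound

$$p_*-\tfrac12\ge\int_{1/2}^1(1-u)^6\,du=\tfrac1{896}.$$

Finally, consider a stationary Gaussian surface with unit variance and correlation function $\rho$. Given $h(0)=u$, we have $h(x)-u=\tilde h(x)-u[1-\rho(x)]$, where the law of $\tilde h$ does not depend on $u$. Since $\rho\le1$, the basin grows with $u$, so (H1) holds for these surfaces too.

## S4. Deriving the critical exponent

Let $\psi(u)=\langle1-e^{-\lambda A};A<\infty\rangle$, conditional on $h(0)=u$. Then $\Psi$ is the average of $\psi$ over the height distribution. Set $\epsilon_\lambda=\lambda^{1/\Delta}$.

**Upper bound.** For $\epsilon\le\epsilon_\lambda$, we compare with the level $u_+=u_c+\epsilon_\lambda$. Monotonicity and the inequality $1-e^{-y}\le y$ give

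$$\psi(u)\le\vartheta(u_+)+\lambda\chi_1(u_+)=\lambda^{\beta/\Delta+o(1)}.$$

These heights have probability $O(\epsilon_\lambda)$, so they contribute at most $\lambda^{(1+\beta)/\Delta+o(1)}$.

For $\epsilon>\epsilon_\lambda$ and any $\delta>0$, we have $\psi\le\lambda\chi_1\le C_\delta\lambda\max(1,\epsilon^{\beta-\Delta-\delta})$. Since $\Delta>1+\beta$, these heights contribute at most

$$C_\delta'\,\lambda\,\epsilon_\lambda^{1+\beta-\Delta-\delta}=C_\delta'\,\lambda^{(1+\beta-\delta)/\Delta}.$$

**Lower bound.** The inequality $1-e^{-y}\ge y/(1+y)$ and the Cauchy–Schwarz inequality give

$$\psi\ge\lambda\Big\langle\frac{A}{1+\lambda A};A<\infty\Big\rangle\ge\frac{(\lambda\chi_1)^2}{\lambda\chi_1+\lambda^2\chi_2}.$$

For $\epsilon_\lambda\le\epsilon\le2\epsilon_\lambda$, both $\lambda\chi_1$ and $\lambda^2\chi_2$ equal $\lambda^{\beta/\Delta+o(1)}$. These heights have probability at least a constant times $\epsilon_\lambda$. Hence $\Psi\ge\lambda^{(1+\beta)/\Delta+o(1)}$.

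**Slope.** The function $\Psi$ is concave and increasing, with $\Psi(0)=0$. For $\lambda<1$ and $0<\delta<1$, it follows that

$$\frac{\Psi(\lambda^{1-\delta})-\Psi(\lambda)}{\lambda^{1-\delta}}\le\Psi'(\lambda)\le\frac{\Psi(\lambda)}{\lambda}.$$

With the two-dimensional exponents, and since $\delta$ is arbitrary, this gives $\Psi'=\lambda^{-50/91+o(1)}=\Psi^{-50/41+o(1)}$. Equation (9) follows.

## S5. Deriving the formula for a finite floe

We may assume that $L$ is large. Write $X\lesssim Y$ if, for every $\delta>0$, $X\le C_\delta L^\delta Y$ with $C_\delta$ independent of $L$, $N$ and $u$.

**Reduction to percolation.** Let $\kappa(y)=(1-y)^N$ for $0\le y\le1$, and $\kappa(y)=0$ for $y>1$. Let $\phi(y)=y\kappa(y)$. On $[0,1]$, the derivative $\phi'=(1-y)^N-Ny(1-y)^{N-1}$ is a difference of two binomial probabilities. Hence $|\phi'|\le1$ for every $N$.

Let $\Lambda$ be the floe, and let $\mathcal C_x^\Lambda$ be the open cluster of $x$ within it. Define

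$$X=\frac1n\sum_{x\in\Lambda\text{ open}}\kappa\big(|\mathcal C^\Lambda_x|/n\big),\qquad Q(u)=E_u\big[\kappa(|\mathcal C_0|/n);\,0<|\mathcal C_0|<\infty\big].$$

Conditioning on $h(x)$ in Eq. (4), and likewise in the whole plane, gives

$$\bar p=\int_0^1E_uX\,\frac{du}u,\qquad\langle\kappa(A/n);A<\infty\rangle=\int_0^1Q\,\frac{du}u,\qquad\Phi(N)=\int_0^1\phi(\theta)\,\frac{du}u.$$

We therefore need to bound $\mathcal E(u)=|E_uX-Q(u)-\phi(\theta(u))|$. Put $\ell=\min(L,\epsilon^{-4/3})$. We will show that

$$\mathcal E(u)/u\lesssim\ell^{43/48}/L. \tag{S3}$$

For $\epsilon\ge L^{-3/4}$, (P1) gives $\xi\lesssim\ell\lesssim\xi$. By (P1), (P2) and the monotonicity of $a_u(d)$ in $d$,

$$a_u(d)\lesssim\min(1+d,\ell)^{-5/48},\qquad0\le d\le L. \tag{S4}$$

Monotonicity in $u$ extends (S4) to $\epsilon<L^{-3/4}$, by comparison with $u=1/2+L^{-3/4}$.

Set $r=\min(L,\lceil\xi\ln^2L\rceil)$ if $\epsilon\ge L^{-3/4}$, and $r=L$ otherwise. Then $r\lesssim\ell$, and (S4) gives

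$$\sum_{d\le r}a_u(d)\lesssim\ell^{43/48}. \tag{S5}$$

When $r<L/2$, the bounds (P3) and (S2) at distance $r-1$ or more are $O(L^{-10})$.

**Subcritical and near-critical levels.** Let $d(x)$ be the distance from $x$ to the outermost ring of $\Lambda$. At most $4L$ sites share any value of $d(x)$. If $x$ is not joined to distance $d(x)$, then $\mathcal C_x^\Lambda=\mathcal C_x$. Also, $\phi(\theta)\le\theta\le a_u(d)$ for every $d$. Therefore

$$\mathcal E(u)\le\frac2n\sum_{x\in\Lambda}a_u(d(x))\le\frac8L\sum_{d<L/2}a_u(d). \tag{S6}$$

For $u\ge1/4$ and $r\ge L/2$, this proves (S3) by (S5). For $1/4\le u<1/2$ and $r<L/2$, it also proves (S3), because the terms with $d>r$ are negligible by (P3). For $u<1/4$, the conditional probability $a_u(d)/u$ is at most its value at $u=1/4$. So (S6) and (P3) give $\mathcal E/u\le C/L$.

**Supercritical levels.** It remains to treat $u>1/2$ with $r<L/2$. Let $G$ be the event that every strip of $r$ consecutive rows or columns of $\Lambda$ is crossed lengthwise by an open path. If a strip has no such crossing, a closed path crosses its width. So $P_u(G^c)=O(L^{-8})$ by (P3).

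On $G$, horizontal and vertical crossings intersect, so they all belong to one cluster $K$ of $\Lambda$. Any open path in $\Lambda$ that travels a distance $r$ crosses the width of some strip, and therefore meets $K$.

Let $R_x$ be the event that $x$ is joined to distance $r$ in the whole plane. Define two counts:

- $J$ is the number of sites $x\in\Lambda$ for which $R_x$ occurs;
- $Y$ is the number of sites $x\in\Lambda$ that have $d(x)\le r$ and are joined to distance $d(x)$.

On $G$, an open site that is not counted by $Y$ falls into one of two cases. If $R_x$ occurs, then $d(x)>r$, so the path stays in $\Lambda$ and $x\in K$. If $R_x$ fails, then $\mathcal C_x^\Lambda=\mathcal C_x$, and $x\notin K$ because $K$ has diameter $L-1\ge2r$.

Let $X'$ be $1/n$ times the sum of $\kappa(|\mathcal C_x|/n)$ over the open sites $x\in\Lambda$ for which $R_x$ fails. The sites of $K$ contribute exactly $\phi(|K|/n)$ to $X$. On $G$, the two cases therefore give

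$$\big||K|-J\big|\le Y,\qquad\big|X-X'-\phi(|K|/n)\big|\le Y/n.$$

In addition, $E_uJ=n\,a_u(r)$ and $|E_uX'-Q|\le a_u(r)-\theta$. Since $|\phi'|\le1$, we obtain

$$\mathcal E(u)\le\frac{2E_uY}{n}+\frac{\sqrt{\operatorname{Var}J}}{n}+2\,[a_u(r)-\theta]+2P_u(G^c). \tag{S7}$$

The last two terms are negligible, by (S2) and the bound on $P_u(G^c)$. By (S5),

$$\frac{E_uY}{n}\le\frac4L\sum_{d\le r}a_u(d)\lesssim\frac{\ell^{43/48}}{L}.$$

For the variance, $R_x$ and $R_y$ are independent when $|x-y|>2r$. When $|x-y|=j$ with $1\le j\le2r$, the two events require open paths across disjoint boxes of radius $\lfloor(j-1)/2\rfloor$. Using (S4),

$$\operatorname{Var}J\le n\Big[1+\sum_{j=1}^{2r}8j\,a_u\big(\lfloor(j-1)/2\rfloor\big)^2\Big]\lesssim n\,\ell^{43/24}.$$

Substituting these bounds into (S7) completes the proof of (S3).

**Integration over levels.** Equation (S3) gives

$$\int_0^1\mathcal E\,\frac{du}u\lesssim L^{-3/4}L^{-5/48}+\frac1L\int_{L^{-3/4}}^{1/2}\epsilon^{-43/36}\,d\epsilon\lesssim L^{-41/48}.$$

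We still have to replace $\kappa$ by an exponential. For $0\le y\le1$, we have $0\le e^{-Ny}-\kappa(y)\le Ny^2e^{-Ny}\le y$. For all $y\ge0$, the difference is thus at most $\min(y,1)\le2(1-e^{-y})$. By Eq. (9),

$$\big|\langle\kappa(A/n);A<\infty\rangle-p(N/n)\big|\le2\Psi(1/n)\lesssim L^{-82/91}.$$

Since $82/91>41/48$ and $p(N/n)=p_*-\Psi(N/n)$, Eq. (10) follows.

**Decay of $\Phi$.** Fix a small $\delta>0$, take $N$ large, and use $\theta=\epsilon^{5/36+o(1)}$.

For $\epsilon\ge N^{-36/5+\delta}$, we have $\theta\ge N^{-1+\delta/10}$, so $\phi(\theta)\le\exp(-N^{\delta/10})$. For smaller $\epsilon$, we use $\phi\le1/N$. Together these give $\Phi\le3N^{-41/5+\delta}$.

On the interval $N^{-36/5-\delta}\le\epsilon\le2N^{-36/5-\delta}$, we have $N^{-1-\delta}\le\theta\le1/N$. This interval alone gives $\Phi\ge\frac14N^{-41/5-2\delta}$, which proves Eq. (11).

## References

1. P. Popović, M. C. Silber and D. S. Abbot, Critical percolation threshold restricts late-summer Arctic sea ice melt pond coverage, arXiv:2203.04096.
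2. C. Polashenski, D. Perovich and Z. Courville, The mechanisms of sea ice melt pond formation and evolution, *J. Geophys. Res.* **117**, C01001 (2012).
3. P. Popović, B. B. Cael, M. Silber and D. S. Abbot, Simple rules govern the patterns of Arctic sea ice melt ponds, *Phys. Rev. Lett.* **120**, 148701 (2018).
4. C. L. Knecht, W. Trump, D. ben-Avraham and R. M. Ziff, Retention capacity of random surfaces, *Phys. Rev. Lett.* **108**, 045703 (2012).
5. J. van den Berg, A. A. Járai and B. Vágvölgyi, The size of a pond in 2D invasion percolation, *Electron. Commun. Probab.* **12**, 411 (2007).
6. F. Malmberg and C. L. Luengo Hendriks, An efficient algorithm for exact evaluation of stochastic watersheds, *Pattern Recognit. Lett.* **47**, 80 (2014).
7. M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models, *Commun. Math. Phys.* **108**, 489 (1987).
8. H. Kesten, Scaling relations for 2D-percolation, *Commun. Math. Phys.* **109**, 109 (1987).
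9. G. F. Lawler, O. Schramm and W. Werner, One-arm exponent for critical 2D percolation, *Electron. J. Probab.* **7**, no. 2 (2002).
10. S. Smirnov and W. Werner, Critical exponents for two-dimensional percolation, *Math. Res. Lett.* **8**, 729 (2001).
11. P. Nolin, Near-critical percolation in two dimensions, *Electron. J. Probab.* **13**, 1562 (2008).
12. C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, The birth of the infinite cluster: finite-size scaling in percolation, *Commun. Math. Phys.* **224**, 153 (2001).
13. L. Najman and M. Couprie, Building the component tree in quasi-linear time, *IEEE Trans. Image Process.* **15**, 3531 (2006).
14. P. Popović and D. Abbot, A simple model for the evolution of melt pond coverage on permeable Arctic sea ice, *The Cryosphere* **11**, 1149 (2017).
15. M. S. Longuet-Higgins, Statistical properties of an isotropic random surface, *Phil. Trans. R. Soc. A* **250**, 157 (1957).
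16. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
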